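\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{listthm}{Theorem~\ref{thm:lists}}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\title{Longest Common Subsequences in\\ Arbitrarily Large Sets of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_k(n)$ be the largest $m$ such that among any $k$ permutations on $[n]$, some two have a common subsequence of length $m$. Two elementary arguments give $f_k(n)\ge n^{1/3}$ and $f_k(n)=\Omega(\log k/\log n)$. Beame, Blais, and Huynh-Ngoc (2009) showed that the first bound has the right order for constant $k\ge 3$, and Bukh and Zhou extended this to $k\le n^{1/3}$. For $k\ge \sqrt n$, no published construction improves on the order of magnitude given by random permutations.

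We show that the two elementary bounds together are optimal, up to a factor $n^{o(1)}$, for every $k$. That is, $f_k(n)=(n^{1/3}+\log k)\,n^{\pm o(1)}$ uniformly for $3\le k\le n!$. In particular, there are $2^{n^{1/3}}$ permutations whose pairwise common subsequences are only a subpolynomial factor longer than those forced among three. The construction is algebraic and runs in deterministic polynomial time.
\end{abstract}

\newpage
\section{Introduction}

We view a permutation $\pi$ on $[n]$ as the sequence $\pi(1)\ \cdots\ \pi(n)$. A \emph{common subsequence} of two sequences is a sequence that can be obtained from each of them by deleting terms. This article asks how short all pairwise common subsequences can be in a set of $k$ permutations, when $k$ is allowed to grow arbitrarily with $n$.

\begin{defn}
For $2\le k\le n!$, let $f_k(n)$ be the largest $m$ such that every set of $k$ permutations on $[n]$ has two distinct members with a common subsequence of length $m$.
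\end{defn}

Two obstacles are known. Beame and Huynh-Ngoc~\cite{BH08} proved that three permutations already force a common subsequence of length $n^{1/3}$. Also, among more than $m!$ permutations, two must arrange $1,\ldots,m$ in the same way. Together these give
\begin{equation}
\label{eqn:lower}
f_k(n)\ \ge\ \frac{n^{1/3}+\log k}{3\log n}\qquad\text{for } 3\le k\le n!.
\end{equation}
(Logarithms are binary. The Appendix contains a proof of (\ref{eqn:lower}).) In the other direction, two random permutations have a common subsequence of length $m$ with probability at most $\binom nm/m!\le (e^2n/m^2)^m$, so a union bound gives
\begin{equation}
\label{eqn:random}
f_k(n)=O(\sqrt n+\log k).
\end{equation}

Beame, Blais, and Huynh-Ngoc~\cite{BBH09} set out to find the true growth of $f_k(n)$. They proved $f_k(n)\le 32(kn)^{1/3}$ for $3\le k\le\sqrt n$, which settles the case of constant $k$. Bukh and Zhou~\cite{BZ16} sharpened this to $O(n^{1/3}+k)$ in the same range. Both bounds reach order $\sqrt n$ at $k=\sqrt n$. For all $k$ between $\sqrt n$ and $2^{n^{1/3}}$, these results therefore leave the exponent of $f_k(n)$ anywhere between $1/3$ and $1/2$, and a polynomial gap remains until $\log k$ reaches $n^{1/2-o(1)}$. We determine the exponent for all $k$.

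\subsection{Our results}

We prove two theorems. In both, $\eps_n$ denotes $\log\log\log n/\log\log n$, and the implied constants are absolute. The first concerns \emph{lists} over $[n]$, meaning sequences of distinct elements of $[n]$. Two random lists of length $M$ share about $M^2/n$ symbols, and so have long common subsequences once $M$ is well above $\sqrt n$. Suitably chosen lists can be much longer, even when there are very many of them.

\begin{theorem}
\label{thm:lists}
For all large $n$ and all $2\le k\le 2^{\sqrt n}$, there are $k$ lists over $[n]$, each of length at least $n^{2/3-O(\eps_n)}$, such that every common subsequence of two of them has length at most $n^{O(\eps_n)}\log k$.
\end{theorem}

The exponent $2/3$ is optimal already for $k=n$; see Proposition~\ref{prop:listlower}. Our main result joins such lists into permutations.

\begin{theorem}
\label{thm:main}
For all large $n$ and all $3\le k\le n!$,
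$$
f_k(n)\le n^{O(\eps_n)}\,\big(n^{1/3}+\log k\big).
$$
Given $n$, $k$ and $i\in[k]$, the $i$-th permutation of a set attaining this bound can be computed deterministically in time polynomial in $n$.
\end{theorem}

By (\ref{eqn:lower}), Theorem~\ref{thm:main} is tight up to a factor $n^{o(1)}$ throughout its range. For example, for each fixed $0\le\gamma\le 1$,
$$
k\ge 3\ \text{ and }\ \log k=n^{\gamma+o(1)}\qquad\Longrightarrow\qquad f_k(n)=n^{\max(1/3,\,\gamma)+o(1)} .
$$
We do not determine the subpolynomial factor. The earlier bounds remain sharper in that factor for $k\le n^{1/3}$ and for $\log k\ge\sqrt n$.

\subsection{Motivation and other related work}

\paragraph{Streaming algorithms.}
The function $f_k(n)$ arose in the analysis of set-disjointness on read/write streams~\cite{BH08}, where long common subsequences let an algorithm compare many items in few passes. That application led to the conjecture that $f_k(n)\ge n^{1/2-o(1)}$ for some $k=n^{o(1)}$, which was disproved in~\cite{BBH09}. Theorem~\ref{thm:main} and (\ref{eqn:lower}) identify when the conjectured inequality does hold: exactly when $\log k\ge n^{1/2-o(1)}$, where it follows from the Pigeonhole Principle.

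\paragraph{Error-correcting codes.}
A set of permutations whose pairwise common subsequences have length at most $\ell$ is a code of distance at least $n-\ell$ in the deletion metric, also called the Ulam metric. General bounds for these codes appear in~\cite{FSM13,GLRS15}. Goldenberg, Habib, and Karthik~\cite{GHK24} gave explicit codes of positive rate and distance $(1-\delta)n$ for each fixed $\delta>0$.

Our result describes the regime of larger distance. If $\ell<n^{1/3}$, a code has at most two codewords. If $\ell\ge n^{1/3+\delta}$ for a fixed $\delta>0$, Theorem~\ref{thm:main} gives explicit codes with $2^{\ell^{1-o(1)}}$ codewords, while the Singleton bound permits at most $(\ell+1)!=2^{\ell^{1+o(1)}}$.

\paragraph{Combinatorics on sets of permutations.}
Bukh and Zhou~\cite{BZ16} conjectured that two independent samples from any distribution on permutations have a longest common subsequence of expected length at least $\sqrt n$. Houdr\'e and Xu~\cite{HX18} proved the lower bound $n^{1/3}$. The uniform distribution on the set given by Theorem~\ref{thm:main} with $k=n$ has expectation $n^{1/3+o(1)}$, so the conjecture fails.

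Theorem~\ref{thm:lists} is related to the intersection reverse sequences of Marcus and Tardos~\cite{MT06}. Strengthening their result, Janzer, Janzer, Methuku, and Nagy~\cite{JJMN24} showed that $n$ lists over $[n]$ whose pairwise common subsequences have length at most $2$ must have total length $O(n^{3/2})$. By Theorem~\ref{thm:lists} and Proposition~\ref{prop:listlower}, replacing $2$ by a suitable $n^{o(1)}$ raises the optimal exponent from $3/2$ to exactly $5/3$.

\section{Proof of Theorem~\ref{thm:lists}}
\label{sec:lists}

\begin{listthm}[Restated]
For all large $n$ and all $2\le k\le 2^{\sqrt n}$, there are $k$ lists over $[n]$, each of length at least $n^{2/3-O(\eps_n)}$, such that every common subsequence of two of them has length at most $n^{O(\eps_n)}\log k$.
\end{listthm}

Each list will be the graph of a function from $2T$ digits to $T+2E$ digits, written out in a carefully chosen order. Its length is close to $n^{2/3}$ when $T/E$ is large.

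The starting point is the quadratic ordering of~\cite{BBH09}, taken modulo a prime as in~\cite{BZ16}. It depends on a parameter that we call the slope, and orderings with different slopes nearly reverse each other on their common points. There are too few slopes to give one to each list. We therefore let each list choose new slopes repeatedly, depending on the digits of the point read so far. We arrange that a single disagreement in slope keeps its effect whatever is chosen later.

A slope then acts almost like an output digit that costs nothing. Points where two lists disagree in an output digit are not shared at all, and points where they disagree in a slope contribute little to a common subsequence. The key step takes the $2E$ surplus output digits of one construction and uses half of them as the slopes of a larger one. Each use of this step increases $T/E$ by one.

Throughout, $p$ is a prime and $\F=\{0,\ldots,p-1\}$ is the field of residues modulo $p$, ordered as integers. Vectors of different lengths are added after appending zeros to the shorter one.

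\begin{defn}
Let $0\le a\le b\le c$. A \emph{sheet} $S$ of \emph{shape} $(a,b,c)$ consists of a total order on the set of \emph{points} $\F^a\times\F^b$ and a function $g_S:\F^a\times\F^b\to\F^c$.

Let $S,S'$ be sheets of the same shape. A set $C$ of points is a \emph{chain} for $(S,S')$, with \emph{difference} $d\in\F^c$, if the two orders agree on $C$ and $g_S-g_{S'}=d$ on $C$.
\end{defn}

For $t\in\F^c$, let $S+t$ be the list of all triples $(x,y,g_S(x,y)+t)$, in the order of $S$. The points $(x,y)$ occurring in a common subsequence of $S+t$ and $S'+t'$ form a chain with difference $t'-t$. It therefore suffices to bound the sizes of chains.

For $0\le i\le b$, the \emph{$i$-prefix} of a point $(x,y)$ is $(x_1,y_1,\ldots,x_i,y_i)$, where $x_j=0$ for $j>a$.

\begin{defn}
A sheet $S$ of shape $(a,b,c)$ is \emph{triangular} if the following hold for every $1\le i\le b$.
\begin{enumerate}
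\item[(T1)] The $i$-th coordinate of $g_S$ depends only on the $i$-prefix.
\item[(T2)] For every value of the $(i-1)$-prefix and of $x_i$, there is $\gamma\in\F$ such that any two points having these values, but different $y_i$, are ordered by $y_i+\gamma\in\F$.
\end{enumerate}
\end{defn}

We build sheets with three operations.

\paragraph{Turn.}
The ingredients are a \emph{slope} $\theta\in\F$, an \emph{offset} $\omega\in\F$, a polynomial $P$ over $\F$, and a sheet $S_u$ of shape $(a,b,c)$ for each $u\in\F$. The result $S$ has shape $(a,b+1,c+2)$. Given a point $(x,y)$, write
$$
y+\theta x=(u,\bar y),\qquad u\in\F,\quad \bar y\in\F^b .
$$
The map $(x,y)\mapsto(u,x,\bar y)$ is a bijection. Order the points by $u$, break ties by the position of $(x,\bar y)$ in $S_u$, and set
\begin{equation}
\label{eqn:turn}
g_S(x,y)=2\theta y+\theta^2x+\big(\omega,\ P(u),\ g_{S_u}(x,\bar y)\big).
\end{equation}

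\paragraph{Stack.}
The ingredients are a sheet $A$ of shape $(T,T,c')$ and a sheet $S_\alpha$ of shape $(a,b,c)$ for each point $\alpha$ of $A$. The result $S$ has shape $(T+a,T+b,T+c)$. Split a point $(x,y)$ into $\alpha$, formed by the first $T$ coordinates of $x$ and of $y$, and $\beta$, formed by the remaining coordinates. Order the points by the position of $\alpha$ in $A$, and break ties by the position of $\beta$ in $S_\alpha$. The value of $g_S$ consists of the first $T$ coordinates of $g_A(\alpha)$, followed by $g_{S_\alpha}(\beta)$.

\paragraph{Pad.}
The ingredients are a sheet $A$ of shape $(a,b,c)$ with $a<b$, and a polynomial $P_\alpha$ for each point $\alpha$ of $A$. The result $S$ has shape $(a+1,b,c+1)$. Split a point into the coordinate $u=x_{a+1}$ and the remainder $\alpha$. Order the points by the position of $\alpha$ in $A$, break ties by $u$, and set $g_S=(g_A(\alpha),P_\alpha(u))$.

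\begin{proposition}
\label{prop:triangular}
Each operation, applied to triangular sheets, produces a triangular sheet. Moreover, let $S$ be a turn with slope $\theta$ of triangular sheets of shape $(a,b,c)$. For every $1\le i\le b+1$ and every $(i-1)$-prefix, there are $\psi,\gamma\in\F$ such that, among the points with this prefix,
\begin{enumerate}
\item[(i)] the $i$-th coordinate of $g_S$ is $2\theta y_i+\theta^2x_i+\psi$, and
\item[(ii)] any two points with different $y_i+\theta x_i$ are ordered by $y_i+\theta x_i+\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a turn first. For $i=1$, take $\psi=\omega$ and $\gamma=0$. For $i\ge2$, the $(i-1)$-prefix of $(x,y)$ determines $u$, the $(i-2)$-prefix of $(x,\bar y)$, and $x_{i-1}$. The $i$-th coordinate of the last summand in (\ref{eqn:turn}) is $P(u)$ if $i=2$, and is coordinate $i-2$ of $g_{S_u}(x,\bar y)$ otherwise. By (T1) for $S_u$ it is determined by the prefix, which proves (i). Since $\bar y_{i-1}=y_i+\theta x_i$, statement (ii) follows from (T2) for $S_u$ at index $i-1$. Statements (i) and (ii) imply (T1) and (T2) for $S$.

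For a stack and $i\le T$, points with different $y_i$ have different parts $\alpha$, and both conditions follow from those for $A$. For $i>T$, the $(i-1)$-prefix fixes $\alpha$, and both follow from those for $S_\alpha$.

For a pad, points with different $y_i$ again have different parts $\alpha$, and the new output coordinate has index $c+1>b$. Both conditions follow from those for $A$.
\end{proof}

The next lemma applies the reversal argument of~\cite{BBH09,BZ16} to one coordinate after another. It assumes nothing about the ingredient sheets except triangularity.

\begin{lemma}
\label{lem:slopes}
Let $S$ and $S'$ be turns, with slopes $\theta\ne\theta'$, of triangular sheets of shape $(a,b,c)$. Then every chain for $(S,S')$ has at most $2^{b+1}$ points.
\end{lemma}

\begin{proof}
Fix $1\le i\le b+1$, and consider the points of the chain with a given $(i-1)$-prefix. It suffices to show that $(x_i,y_i)$ takes at most two values on them. Put $v=y_i+\theta x_i$ and $v'=y_i+\theta'x_i$. By Proposition~\ref{prop:triangular}(i), the $i$-th coordinate of $g_S-g_{S'}$ differs by a constant from
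$$
2(\theta-\theta')y_i+(\theta^2-\theta'^2)x_i=(\theta-\theta')(v+v').
$$
Hence $v+v'$ is constant on these points. The pair $(v,v')$ determines $(x_i,y_i)$, so points with different $(x_i,y_i)$ differ in both $v$ and $v'$.

Choose one point for each value of $(x_i,y_i)$ that occurs, and arrange the chosen points in their common order. By Proposition~\ref{prop:triangular}(ii), there are constants $\gamma,\gamma'$ such that the residues $v+\gamma$ and $v'+\gamma'$ both increase strictly along this arrangement. Their sums, taken as integers, are therefore distinct. These sums lie in $[0,2p-2]$ and are congruent modulo $p$, so there are at most two of them.
\end{proof}

We now vary the polynomials used in the operations. Fix an integer $D\ge1$, and let $\cP$ be the set of the $p^D$ polynomials over $\F$ with degree at most $D$ and constant term zero. If $P,P'\in\cP$ are distinct, then $P-P'$ takes each value at most $D$ times.

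\begin{defn}
A \emph{family} consists of a finite set $V$ of \emph{sites} and a rule that assigns a triangular sheet $S(\sigma)$ of a fixed shape to each \emph{seed} $\sigma:V\to\cP$. We require that there be fewer sites than points.

The family has \emph{loss} $\Lambda\ge1$ if, whenever two seeds $\sigma,\sigma'$ agree at exactly $\mu$ sites, every chain for $(S(\sigma),S(\sigma'))$ has at most $\Lambda(1+p\mu)$ points.
\end{defn}

We apply the three operations to families as follows. Each ingredient sheet is drawn from a separate copy of a family, with its own sites. Each ingredient polynomial is read from a new site.

This preserves the bound on the number of sites. Suppose the sheets $S_u$ or $S_\alpha$ have $M$ points and $A$ has $M'$ points. Then a turn has at most $1+p(M-1)<pM$ sites, a stack has at most $(M'-1)+M'(M-1)<M'M$, and a pad has at most $(M'-1)+M'<pM'$.

Losses multiply in the following sense. Suppose a set $C$ is divided into at most $\Lambda_1(1+p\mu_*)$ parts, where $\Lambda_1\ge 1$, and the part indexed by $\alpha$ has at most $\Lambda_2(1+p\mu_\alpha)$ elements. Summing over the parts gives
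\begin{equation}
\label{eqn:compose}
|C|\ \le\ \Lambda_2\Big(\Lambda_1(1+p\mu_*)+p\sum_\alpha\mu_\alpha\Big)
\ \le\ \Lambda_1\Lambda_2\Big(1+p\Big(\mu_*+\sum_\alpha\mu_\alpha\Big)\Big).
\end{equation}
Whenever we use (\ref{eqn:compose}), the numbers $\mu_*$ and $\mu_\alpha$ count agreements of two seeds on disjoint sets of sites. Their sum is thus at most the total number of agreements.

\begin{lemma}
\label{lem:step}
Let $T\ge0$ and $E,h\ge1$ be integers, and put $T^*=h(T+E)$ and $E^*=hE$. If there is a family $\cG$ of shape $(T,T,T+2E)$ with loss $\Lambda$, then there is a family of shape $(T^*,T^*,T^*+2E^*)$ with loss
$$
(2D)^{2T^*}\,p^{2T+E}\,\Lambda^h .
$$
\end{lemma}

The essential feature of this bound is that the factor $p^{2T+E}$ is not raised to the power $h$.

\begin{proof}
We define families $\cH_0,\ldots,\cH_h$, where $\cH_i$ has shape
$$
\big(iT,\ i(T+E),\ i(T+2E)\big).
$$
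The family $\cH_0$ has one point and no sites.

Suppose $\cH_i$ is defined, where $i<h$. For $\tau=(\theta_1,\omega_1,\ldots,\theta_E,\omega_E)\in\F^{2E}$, let $\cH_i[\tau]$ be obtained from $\cH_i$ by $E$ successive turns. The innermost turn has slope $\theta_E$ and offset $\omega_E$, and so on up to the outermost, which has slope $\theta_1$ and offset $\omega_1$. The set of sites of $\cH_i[\tau]$ does not depend on $\tau$.

The sites of $\cH_{i+1}$ are those of $\cG$, together with one copy of the sites of $\cH_i[\tau]$ for every point $\alpha$ of $\cG$. Given a seed, first form the sheet $A$ of $\cG$. For each point $\alpha$, let
$$
\tau(\alpha)=\text{the last $2E$ coordinates of } g_A(\alpha),
$$
and form the sheet $S_\alpha$ of $\cH_i[\tau(\alpha)]$ from the part of the seed that belongs to $\alpha$. Finally, take the stack of $A$ and the sheets $S_\alpha$. It has the stated shape, and it is triangular by Proposition~\ref{prop:triangular}.

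Let $\Lambda_i$ be a loss for $\cH_i$, starting with $\Lambda_0=1$. We show that $\cH_{i+1}$ has loss
\begin{equation}
\label{eqn:recurrence}
\Lambda_{i+1}=\Lambda D^E\Lambda_i+p^{2T+E}\,2^{T^*}.
\end{equation}

\medskip\noindent\emph{One turn with equal slopes.}
Let $S,S'$ be turns with the same slope, and mark the ingredients of $S'$ with primes. Both assign the same $(u,\bar y)$ to each point, and by (\ref{eqn:turn}),
$$
g_S-g_{S'}=\big(\omega-\omega',\ P(u)-P'(u),\ g_{S_u}(x,\bar y)-g_{S'_u}(x,\bar y)\big).
$$
If there is a nonempty chain with difference $d$, then $\omega-\omega'=d_1$. The chain splits according to $u$ into chains for the pairs $(S_u,S'_u)$, each with difference $(d_3,d_4,\ldots)$. There are at most $p$ nonempty parts, and at most $D$ if $P\ne P'$. So there are at most $D(1+p\mu_*)$ of them, where $\mu_*\in\{0,1\}$ records whether $P=P'$.

\medskip\noindent\emph{A run of $E$ turns.}
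Take a sheet of $\cH_i[\tau]$ and a sheet of $\cH_i[\tau']$ whose seeds agree at $\mu$ sites. Let $C$ be a nonempty chain for them, with difference $d$.
\begin{enumerate}
\item[(a)] Suppose the slopes in $\tau$ and $\tau'$ first differ at index $j$. Splitting $C$ through the outer $j-1$ turns gives at most $p^{j-1}$ chains, and Lemma~\ref{lem:slopes} applies to each. The second entry of every shape involved is at most $T^*$, so $|C|\le p^E2^{T^*}$.
\item[(b)] Suppose all $E$ slopes agree. Splitting $C$ through all $E$ turns shows that $\omega_j-\omega'_j=d_{2j-1}$ for $1\le j\le E$. Applying (\ref{eqn:compose}) once for each turn gives $|C|\le D^E\Lambda_i(1+p\mu)$.
\end{enumerate}

\medskip\noindent\emph{The stack.}
Now take two sheets of $\cH_{i+1}$ whose seeds agree at $\mu$ sites. Denote their ingredients by $A,\tau(\alpha),S_\alpha$ and $A',\tau'(\alpha),S'_\alpha$. Let $C$ be a chain for them, with difference $d$. Split $C$ according to $\alpha$, keeping only the nonempty parts. The part $C_\alpha$ is a chain for $(S_\alpha,S'_\alpha)$ with difference $(d_{T+1},d_{T+2},\ldots)$.

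There are $p^{2T}$ possible values of $\alpha$. By (a), the parts for which $\tau(\alpha)$ and $\tau'(\alpha)$ differ in some slope contain at most $p^{2T+E}2^{T^*}$ points in total.

Let $B$ be the set of the remaining values of $\alpha$ that occur in $C$. For $\alpha\in B$, the first $T$ coordinates of $g_A(\alpha)-g_{A'}(\alpha)$ are $d_1,\ldots,d_T$, by the definition of a stack. The other coordinates form $\tau(\alpha)-\tau'(\alpha)$, which is determined by (b). Thus
$$
g_A(\alpha)-g_{A'}(\alpha)=(d_1,\ldots,d_T,\ 0,d_{T+1},\ 0,d_{T+3},\ \ldots,\ 0,d_{T+2E-1})
$$
for all $\alpha\in B$. Also, $A$ and $A'$ order $B$ in the same way, because the two stacks order $C$ in the same way. Hence $B$ is a chain for $(A,A')$. It follows that $|B|\le\Lambda(1+p\mu_*)$, where $\mu_*$ counts the agreements on the sites of $\cG$. By (b) and (\ref{eqn:compose}),
$$
\sum_{\alpha\in B}|C_\alpha|\le\Lambda D^E\Lambda_i(1+p\mu).
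$$
Adding the two contributions proves (\ref{eqn:recurrence}). Since $\Lambda D^E\ge1$, the recurrence yields
$$
\Lambda_h\le(h+1)\,p^{2T+E}\,2^{T^*}(\Lambda D^E)^h .
$$

\medskip\noindent\emph{Padding.}
The shape of $\cH_h$ is $(T^*-E^*,T^*,T^*+E^*)$, so applying $E^*$ pads gives the required shape. In a chain for two pads, the values of $\alpha$ form a chain for the two ingredient sheets. For each such $\alpha$, the polynomial $P_\alpha-P'_\alpha$ is constant on the values of $u$ that occur. There are thus at most $D(1+p\mu_\alpha)$ of these values, where $\mu_\alpha\in\{0,1\}$ records whether $P_\alpha=P'_\alpha$. By (\ref{eqn:compose}), each pad multiplies the loss by at most $D$.

The final family therefore has loss $(h+1)2^{T^*}D^{2E^*}p^{2T+E}\Lambda^h$. The lemma follows, since $h+1\le2^{T^*}$ and $E^*\le T^*$.
\end{proof}

\begin{proposition}
\label{prop:family}
Let $J\ge1$, $E=J^{2J}$ and $T=JE$. For every prime $p$ and every $D\ge1$, there is a family of shape $(T,T,T+2E)$ with loss
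$$
\Lambda=(2D)^{J(J+1)E}\,p^E .
$$
\end{proposition}

\begin{proof}
Put $h=J^2$, $E_j=h^j$ and $T_j=jh^j$, so that $T_{j+1}=h(T_j+E_j)$. We claim that for each $j\ge 0$ there is a family of shape $(T_j,T_j,T_j+2E_j)$ with loss
$$
(2D)^{j(j+1)h^j}\,p^{j^2h^{j-1}} .
$$
For $j=0$, take one point, no sites, and the value $(0,0)$. The inductive step is Lemma~\ref{lem:step}, because
\begin{align*}
2(j+1)h^{j+1}+h\cdot j(j+1)h^j&=(j+1)(j+2)h^{j+1},\\
(2j+1)h^j+h\cdot j^2h^{j-1}&=(j+1)^2h^j .
\end{align*}
The case $j=J$ is the proposition.
\end{proof}

It remains to choose the parameters. Given a large $n$, let
$$
J=\left\lfloor\frac{\log\log n}{10\log\log\log n}\right\rfloor,\qquad
E=J^{2J},\qquad T=JE,\qquad s=3T+2E,\qquad D=4s .
$$
Then $1/J=O(\eps_n)$ and $E\le(\log n)^{1/5}$. Consequently $2^s$ and $(2D)^{J(J+1)E}$ are both $2^{O(\sqrt{\log n})}$, which is $n^{O(\eps_n)}$. Also $E/s=O(\eps_n)$ and $T/s=1/3-O(\eps_n)$. So for any prime $p$ within a factor of two of $n^{1/s}$, the family in Proposition~\ref{prop:family} satisfies
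\begin{equation}
\label{eqn:sizes}
p^T=n^{1/3\pm O(\eps_n)},\qquad p^E=n^{O(\eps_n)},\qquad p\Lambda=n^{O(\eps_n)} .
\end{equation}
Since $n^{1/s}\to\infty$, Bertrand's Postulate provides such a prime on either side of $n^{1/s}$.

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Take $p\le n^{1/s}$. The lists $S(\sigma)+0$ have length $p^{2T}\ge n^{2/3-O(\eps_n)}$, and their symbols come from a set of size $p^s\le n$.

We choose the seeds from a Reed--Solomon code~\cite{RS60}. Let $\K$ be the field with $p^s$ elements. As $|V|\le|\K|\le|\cP|$, we may identify the sites with distinct elements of $\K$, and the elements of $\K$ with distinct members of $\cP$. Each polynomial over $\K$ of degree less than $m=\ceil{\log k}$ then gives a seed by evaluation at the sites. There are at least $k$ such polynomials, and any two of them agree at no more than $m-1$ sites. A common subsequence of the corresponding lists has length at most
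$$
\Lambda\big(1+p(m-1)\big)\le p\Lambda m=n^{O(\eps_n)}\log k .
$$
This is less than the length of the lists, so they are distinct.
\end{proof}

\section{Main result}

\begin{mainthm}[Restated]
For all large $n$ and all $3\le k\le n!$,
$$
f_k(n)\le n^{O(\eps_n)}\,\big(n^{1/3}+\log k\big).
$$
Given $n$, $k$ and $i\in[k]$, the $i$-th permutation of a set attaining this bound can be computed deterministically in time polynomial in $n$.
\end{mainthm}

Each permutation will be a concatenation of about $n^{1/3}$ translated sheets. A single Reed--Solomon codeword supplies the seeds of all these sheets. In this way the term $\log k$ is incurred once for a pair of permutations, rather than once for every pair of sheets.

Use the parameters and the family of Section~\ref{sec:lists}, now with $p\ge n^{1/s}$. Let
$$
U=\F^T\times\F^T\times\F^{T+2E},\qquad N=|U|=p^s,\qquad q=p^{T+2E},\qquad r=q\ceil{\ln N}.
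$$
Then $n\le N\le2^sn$. We first construct permutations of $U$.

Let $\K$ be the field with $N^2$ elements. Since $|V|<p^{2T}$, both $r$ and $r|V|$ are at most $N\ceil{\ln N}\le N^2$. We can therefore fix distinct elements $\zeta_{i,v}\in\K$ for $i\in[r]$ and $v\in V$. Since $|\cP|=N^4$, we can also fix an injection $\iota:[r]\times\K\to\cP$.

Let $m=\ceil{\log k}$. For a polynomial $F$ over $\K$ of degree less than $m$, define seeds $\sigma_{F,1},\ldots,\sigma_{F,r}$ by
$$
\sigma_{F,i}(v)=\iota\big(i,\,F(\zeta_{i,v})\big).
$$
The $q$ lists $S(\sigma_{F,i})+t$, for $t\in\F^{T+2E}$, partition $U$. For $i=1,\ldots,r$ in turn, let $W_{F,i}$ be the one among them that contains the most symbols missing from $W_{F,1},\ldots,W_{F,i-1}$, breaking ties by the lexicographic order on $t$. Each choice covers at least a $1/q$ fraction of the missing symbols. After $r$ steps the number still missing is at most $N(1-1/q)^r<1$.

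Concatenate $W_{F,1},\ldots,W_{F,r}$ and keep only the first occurrence of each symbol. The result is a permutation $\pi_F$ of $U$.

\begin{lemma}
\label{lem:lcs}
If $F\ne F'$, then every common subsequence of $\pi_F$ and $\pi_{F'}$ has length at most $\Lambda(2r+pm)$.
\end{lemma}

\begin{proof}
Let $\mu_{ij}$ be the number of sites at which $\sigma_{F,i}$ and $\sigma_{F',j}$ agree. Because $\iota$ is injective, an agreement at $v$ requires $i=j$ and $F(\zeta_{i,v})=F'(\zeta_{i,v})$. The polynomial $F-F'$ has fewer than $m$ roots, so $\sum_{i,j}\mu_{ij}<m$.

Label each symbol of a common subsequence by the pair $(i,j)$ such that $\pi_F$ takes it from $W_{F,i}$ and $\pi_{F'}$ takes it from $W_{F',j}$. Neither entry of the label decreases along the subsequence, so at most $2r-1$ labels occur. The symbols labelled $(i,j)$ form a common subsequence of $W_{F,i}$ and $W_{F',j}$, and hence number at most $\Lambda(1+p\mu_{ij})$. Summing over the labels that occur gives the bound.
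\end{proof}

Now identify $[n]$ with a fixed subset of $U$, and delete all other symbols from every $\pi_F$. This creates no new common subsequences. By Lemma~\ref{lem:lcs} and (\ref{eqn:sizes}), the resulting permutations on $[n]$ have pairwise common subsequences of length at most
$$
\ell=\Lambda(2r+pm)\le n^{O(\eps_n)}\big(n^{1/3}+\log k\big).
$$
There are $N^{2m}\ge k$ choices of $F$. If $\ell<n$, they give distinct permutations, and we keep the first $k$. If $\ell\ge n$, any $k$ permutations satisfy the bound, and we take the lexicographically first $k$. In both cases $f_k(n)\le\ell$.

For the running time, note that $N=n^{1+o(1)}$ and $m=O(n\log n)$. The prime $p$ and the field $\K$ can be found by exhaustive search. The digits of an index in base $N^2$ specify the coefficients of $F$, and the seeds are obtained by evaluating $F$. Each of the $r$ sheets is assembled from its seed by $O(N)$ turns, stacks and pads, on tables with at most $N$ entries. Each list $W_{F,i}$ is found by trying $q$ translations. All these steps take time polynomial in $n$, which completes the proof of Theorem~\ref{thm:main}.

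\begin{thebibliography}{99}

\bibitem{BBH09}
P.~Beame, E.~Blais, and D.-T. Huynh-Ngoc.
\newblock Longest common subsequences in sets of permutations.
\newblock arXiv preprint, April 2009.

\bibitem{BH08}
P.~Beame and D.-T. Huynh-Ngoc.
\newblock On the value of multiple read/write streams for approximating frequency moments.
\newblock In {\em Proc. 49th IEEE Symposium on Foundations of Computer Science}, 2008.
\newblock See also ECCC Report TR08-024.

\bibitem{BZ16}
B.~Bukh and L.~Zhou.
\newblock Twins in words and long common subsequences in permutations.
\newblock {\em Israel Journal of Mathematics}, 213:183--209, 2016.
\newblock arXiv:1307.0088.

\bibitem{FSM13}
F.~Farnoud, V.~Skachek, and O.~Milenkovic.
\newblock Error-correction in flash memories via codes in the Ulam metric.
\newblock {\em IEEE Transactions on Information Theory}, 59(5):3003--3020, 2013.

\bibitem{GHK24}
E.~Goldenberg, M.~Habib, and Karthik C.~S.
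\newblock Explicit good codes approaching distance 1 in Ulam metric.
\newblock arXiv:2401.17235, 2024.

\bibitem{GLRS15}
F.~G\"olo\u{g}lu, J.~Lember, A.-E. Riet, and V.~Skachek.
\newblock New bounds for permutation codes in Ulam metric.
\newblock arXiv:1504.05100, 2015.

\bibitem{HX18}
C.~Houdr\'e and C.~Xu.
\newblock A note on the expected length of the longest common subsequences of two i.i.d.\ random permutations.
\newblock {\em Electronic Journal of Combinatorics}, 25(2):P2.50, 2018.

\bibitem{JJMN24}
B.~Janzer, O.~Janzer, A.~Methuku, and G.~Nagy.
\newblock Tight bounds for intersection-reverse sequences, edge-ordered graphs and applications.
\newblock arXiv preprint, 2024.

\bibitem{MT06}
A.~Marcus and G.~Tardos.
\newblock Intersection reverse sequences and geometric applications.
\newblock {\em Journal of Combinatorial Theory, Series A}, 113(4):675--691, 2006.

\bibitem{RS60}
I.~S. Reed and G.~Solomon.
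\newblock Polynomial codes over certain finite fields.
\newblock {\em Journal of the Society for Industrial and Applied Mathematics}, 8(2):300--304, 1960.

\bibitem{Sei59}
A.~Seidenberg.
\newblock A simple proof of a theorem of Erd\H{o}s and Szekeres.
\newblock {\em Journal of the London Mathematical Society}, 34:352, 1959.

\end{thebibliography}

\appendix

\section{Lower bound on $f_k(n)$}

Both arguments behind (\ref{eqn:lower}) are known~\cite{BH08,BBH09}; the first adapts the labelling method of Seidenberg~\cite{Sei59}. We give them here so that the tightness of Theorem~\ref{thm:main} can be checked directly.

\begin{proposition}
\label{prop:lower}
Among any three orderings of an $n$-element set, two have a common subsequence of length at least $n^{1/3}$. Moreover, (\ref{eqn:lower}) holds.
\end{proposition}

\begin{proof}
Suppose all pairwise common subsequences have length at most $\ell$. Give each symbol three labels in $[\ell]$, one for each pair of orderings, namely the greatest length of a common subsequence of that pair ending at the symbol. Any two symbols appear in the same order in some two of the orderings, and the later symbol has a larger label for that pair. The triples of labels are therefore distinct, so $n\le\ell^3$.

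Now let $3\le k\le n!$ and $f=f_k(n)$. We have just shown that $n^{1/3}\le f$. Take $k$ distinct permutations with no pairwise common subsequence longer than $f$, and note that $f<n$. They induce distinct orderings of $[f+1]$, so $k\le(f+1)!\le n^{2f}$. Hence $n^{1/3}+\log k\le3f\log n$.
\end{proof}

\section{Upper bound on the length of lists}

The following count, in the style of the K\H{o}v\'ari--S\'os--Tur\'an theorem, shows that the exponent $2/3$ in Theorem~\ref{thm:lists} cannot be increased.

\begin{proposition}
\label{prop:listlower}
Suppose $k$ lists over $[n]$ have average length $M\ge4n/k$, and no two of them have a common subsequence longer than $\ell$. Then $M\le2\ell n^{2/3}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lower}, any three of the lists share at most $\ell^3$ symbols. Let $d_z$ be the number of lists containing $z$. The average of the $d_z$ is $kM/n\ge4$. Counting ordered triples of lists together with a shared symbol, and using convexity, we obtain
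$$
k^3\ell^3\ \ge\ \sum_z d_z(d_z-1)(d_z-2)\ \ge\ \sum_z\max(d_z-2,0)^3\ \ge\ n\Big(\frac{kM}{2n}\Big)^3 .
$$
Rearranging gives the claim.
\end{proof}

\end{document}
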